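# A short proof of the Kruyswijk–Meijer conjecture on smallest denominators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S(N)$ be the sum of the smallest denominators of fractions in the intervals $((j-1)/N,\,j/N]$, $1\le j\le N$. Balazard and Martin proved that $S(N)=16\pi^{-2}N^{3/2}+O(N^{4/3}\log^2N)$. We give a short proof based on a telescoping identity in the Stern–Brocot tree. It needs no case analysis. It also reproves the theorem of Chen and Haynes, which the original proof takes as an input. A final, optional section improves the error term to $O(N^{5/4+\varepsilon})$.

## 1. Introduction

For an interval $I$ of positive length, let $q(I)$ be the smallest denominator of a rational number in $I$. Put
$$
S(N)=\sum_{j=1}^N q(I_j),\qquad I_j=\Big(\frac{j-1}N,\frac jN\Big].
$$

**Theorem 1** (Balazard–Martin [1]). *For $N\ge2$,*
$$
S(N)=\frac{16}{\pi^2}N^{3/2}+O\big(N^{4/3}\log^2N\big).
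$$

### Previous work

Kruyswijk and Meijer [5] proved that $S(N)\asymp N^{3/2}$ and conjectured that $S(N)\sim16\pi^{-2}N^{3/2}$. Stewart [9] showed that $1.35<S(N)/N^{3/2}<2.04$ for large $N$. Chen and Haynes [2] proved the continuous analogue
$$
\int_0^1q\big((t-\delta,t]\big)\,dt=\frac{16}{\pi^2}\delta^{-1/2}+O(\log^2\delta)\qquad(0<\delta\le\tfrac12). \tag{1}
$$
They determine the distribution of the smallest denominator in five cases, and then evaluate three separate double sums.

Balazard and Martin take their main term from (1) and estimate the difference between the discrete and continuous averages. They express it through triples of consecutive Farey fractions and apply the recurrence for the third denominator. A case analysis then leads to three sums $T_{11},T_{12},T_2$, each estimated separately with Weil's bound for Kloosterman sums.

Shparlinski [8] improved the error term to $N^{29/22+o(1)}$, the best bound I know of in the literature. His proof starts from the decomposition in [1] and adds bilinear estimates of Duke, Friedlander and Iwaniec. Marklof [6] gave a different proof of the conjecture, and of generalisations, using equidistribution in the space of lattices. He gives no error term.

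### What is new

We obtain Theorem 1 directly from an exact formula. Let $B(x)=\{x\}-\frac12$ for $x\notin\mathbb Z$, and $B(x)=0$ for $x\in\mathbb Z$. A bar denotes an inverse modulo the denominator of the fraction in which it appears.

**Proposition 2.** *For every $N\ge1$ we have $S(N)=N+A(N)-2E(N)$, where*
$$
A(N)=\sum_{\substack{rs\le N\\ \gcd(r,s)=1}}\min(r,s)\Big(\frac N{rs}-1\Big),\qquad
E(N)=\sum_{\substack{rs\le N\\ \gcd(r,s)=1}}\min(r,s)\,B\Big(\frac{N\bar r}s\Big),
$$
*and $r,s$ are positive integers.*

The formula follows by telescoping (§2), and monotonicity makes both sums easy to handle.

- $A(N)$ is a Riemann sum of a monotone function, so one elementary integral gives the main term (§3). This replaces the appeal to [2].
- The weight in $E(N)$ is monotone in $r$, so one completion argument treats the whole sum (§4). The Farey triples, their recurrence and the decomposition into $T_{11},T_{12},T_2$ all disappear.

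Sections 2–4 are the complete proof of Theorem 1. Section 5 is not needed for it. There the same tools give an improvement of [8].

**Theorem 3.** *For every $\varepsilon>0$, we have $S(N)=\frac{16}{\pi^2}N^{3/2}+O_\varepsilon(N^{5/4+\varepsilon})$.*

### Tools and credit

Write $e(x)=e^{2\pi ix}$, and let $\tau$ be the divisor function. The only non-elementary result we use is Weil's bound [4, Corollary 11.12], which is also used in [1]. For all integers $a,b$ and $s\ge1$,
$$
|K(a,b;s)|\le\tau(s)\gcd(a,b,s)^{1/2}s^{1/2},\qquad
K(a,b;s)=\sum_{\substack{n\bmod s\\ \gcd(n,s)=1}}e\Big(\frac{an+b\bar n}s\Big). \tag{2}
$$

Finding $q(I)$ by descending the Stern–Brocot tree [3, §4.5] is a known algorithm; see for instance [7]. The count (3) below has a counterpart in [1, §4]. The weight $\min(r,s)$ appears in [1, §6], where it serves to compare endpoint conventions. Lemma 5 is the standard Pólya–Vinogradov completion method, and we apply it much as [1] does for $T_{11}$. No result of [1] or [2] is assumed.

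## 2. The exact formula

Start with the open interval $(\frac01,\frac11)$. Repeatedly cut each interval $(\frac ar,\frac bs)$ at its mediant $\frac{a+b}{r+s}$ into two open intervals, its *children*. Give the interval $(\frac ar,\frac bs)$ the *label* $(r,s)$. This tree has three classical properties.

1. The relation $br-as=1$ passes from parent to child, so it always holds. In particular the interval has length $1/(rs)$.
2. The children have labels $(r,r+s)$ and $(r+s,s)$. Reversing this step is the subtractive Euclidean algorithm. Hence each coprime pair of positive integers labels exactly one interval, which we call $J_{r,s}$.
3. Every fraction $p/k\in J_{r,s}$ with $k\ge 1$ satisfies $k=r(bk-ps)+s(pr-ak)\ge r+s$.

**Lemma 4.** *If $I$ is an interval of positive length that meets $[0,1]$, then*
$$
q(I)=1+\sum_{J_{r,s}\supseteq I}\min(r,s).
$$

*Proof.* If $I$ contains $0$ or $1$, both sides equal $1$. Otherwise the intervals containing $I$ form a path starting at the root. The path is finite, because their lengths $1/(rs)$ are at least the length of $I$.

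The mediant of the last interval lies in $I$, since otherwise a child would contain $I$. By property 3, $q(I)$ is therefore the value of $r+s$ at the end of the path.

At the root, $r+s=1+\min(r,s)$. By property 2, each step down increases $r+s$ by the smaller entry of the new label. Adding these increments proves the lemma. ∎

*Proof of Proposition 2.* Let $n(r,s)$ be the number of $j$ with $I_j\subseteq J_{r,s}=(\frac ar,\frac bs)$. This inclusion means that $Na/r+1\le j<Nb/s$. So $n(r,s)=0$ if $rs>N$, while for $rs\le N$,
$$
n(r,s)=\Big\lceil\frac{Nb}s\Big\rceil-\Big\lceil\frac{Na}r\Big\rceil-1
=\frac N{rs}-1+\Big\{-\frac{N\bar r}s\Big\}-\Big\{\frac{N\bar s}r\Big\}. \tag{3}
$$
Here we used $\lceil x\rceil=x+\{-x\}$ and $br-as=1$. Summing Lemma 4 over the intervals $I_j$ gives
$$
S(N)=N+\sum_{\substack{rs\le N\\ \gcd(r,s)=1}}\min(r,s)\,n(r,s). \tag{4}
$$
Insert (3), and exchange $r$ and $s$ in the sum arising from its last term. Since $\{-x\}-\{x\}=-2B(x)$, the proposition follows. ∎

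## 3. The main term

Let $N\ge2$ and $Q=\sqrt N$. For $x,y>0$ put
$$
f(x,y)=\max\Big(0,\ \frac1{\max(x,y)}-\min(x,y)\Big).
$$
This function is nonincreasing in each variable and vanishes for $xy\ge1$. The summand of $A(N)$ is $Qf(r/Q,s/Q)$. For $0\le h\le1$, let
$$
V(h)=\iint_{x,y>h}f
=2\int_h^1\!\int_x^{1/x}\Big(\frac1y-x\Big)\,dy\,dx
=2\int_h^1(x^2-1-2\log x)\,dx .
$$
Then $V(0)=\frac83$, and $V(h)=\frac83+O(h\log(2/h))$ for $0<h\le1$. By monotonicity,
$$
V(h)\le h^2\sum_{m,n\ge1}f(hm,hn)\le V(0).
$$
We remove the condition $\gcd(r,s)=1$ by Möbius inversion and apply this with $h=d/Q$:
$$
\begin{aligned}
A(N)&=Q\sum_{d\le Q}\mu(d)\sum_{m,n\ge1}f\Big(\frac{dm}Q,\frac{dn}Q\Big)\\
&=Q\sum_{d\le Q}\mu(d)\Big(\frac{8N}{3d^2}+O\Big(\frac{Q\log N}d\Big)\Big)
=\frac{16}{\pi^2}N^{3/2}+O(N\log^2N).
\end{aligned}\tag{5}
$$
The last step uses $\sum_{d\le Q}\mu(d)/d^2=6/\pi^2+O(1/Q)$.

## 4. The remainder

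**Lemma 5.** *Let $s,M\ge1$ be integers. Let $F:\mathbb Z\to[-1,1]$ have period $s$ and be monotone on some $s-1$ consecutive integers. Put $G(r)=F(M\bar r)$ if $\gcd(r,s)=1$, with $\bar r$ taken modulo $s$, and $G(r)=0$ otherwise. Let $c$ be the mean of $G$ over a period. If $w$ is monotone on a finite interval $R$ of integers and $|w|\le W$ there, then*
$$
\sum_{r\in R}w(r)\big(G(r)-c\big)\ll W s^{1/2}\tau(s)\log^2(2s)\sum_{d\mid s}d^{-1/2},
$$
*with an absolute implied constant.*

*Proof.* Write $\widehat G(m)=\frac1s\sum_{n\bmod s}G(n)e(-mn/s)$, and likewise for $F$. All frequencies are taken in $(-s/2,s/2]$. Partial summation and the formula for a geometric sum give
$$
\sum_{r\in R}w(r)e(mr/s)\ll\frac{Ws}{|m|}\qquad(m\ne0). \tag{6}
$$
The same estimate, applied to $F$, gives $\widehat F(h)\ll1/(1+|h|)$. Hence, by (2),
$$
s\,\widehat G(m)=\sum_h\widehat F(h)K(-m,hM;s)\ll s^{1/2}\tau(s)\log(2s)\gcd(m,s)^{1/2}.
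$$
Now $G(r)-c=\sum_{m\ne0}\widehat G(m)e(mr/s)$. By (6), the sum in the lemma is
$$
\ll Ws^{1/2}\tau(s)\log(2s)\sum_{m=1}^s\frac{\gcd(m,s)^{1/2}}m .
$$
The last sum is at most $\sum_{d\mid s}d^{1/2}\sum_{k\le s}\frac1{dk}\ll\log(2s)\sum_{d\mid s}d^{-1/2}$. ∎

*Proof of Theorem 1.* We may assume that $N$ is large. Let $E_s$ be the part of $E(N)$ with a given $s\le N$. Trivially $|E_s|\le N^2/s^2$.

Apply Lemma 5 with $M=N$, $F(n)=B(n/s)$ and $w(r)=\min(r,s)$ on $1\le r\le N/s$, taking $W=N/s$. Since $B$ is odd, $G$ is odd and $c=0$. Thus
$$
E_s\ll N\log^2N\cdot\frac{\tau(s)}{\sqrt s}\sum_{d\mid s}\frac1{\sqrt d}.
$$
We use this bound for $s\le Y$ and the trivial bound for $s>Y$, where $2\le Y\le N$. From $\tau(dk)\le\tau(d)\tau(k)$ and $\sum_{k\le x}\tau(k)/\sqrt k\ll\sqrt x\log(2x)$ we get
$$
\sum_{s\le Y}\frac{\tau(s)}{\sqrt s}\sum_{d\mid s}\frac1{\sqrt d}
\le\sum_{d\le Y}\frac{\tau(d)}d\sum_{k\le Y/d}\frac{\tau(k)}{\sqrt k}\ll\sqrt Y\log N .
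$$
Therefore $E(N)\ll N\sqrt Y\log^3N+N^2/Y$. The choice $Y=N^{2/3}/\log^2N$ gives $E(N)\ll N^{4/3}\log^2N$. With Proposition 2 and (5), this proves Theorem 1. ∎

**Remark 1 (the Chen–Haynes theorem).** Integrating Lemma 4 shows that the left side of (1) equals
$$
1+\sum_{\gcd(r,s)=1}\min(r,s)\max\Big(0,\frac1{rs}-\delta\Big)=1+\delta A(1/\delta).
$$
Section 3 does not require $N$ to be an integer. So (5) proves (1), with the same error term.

**Remark 2 (endpoints).** Changing which endpoints belong to the $I_j$ changes $n(r,s)$ by at most $1_{r\mid N}+1_{s\mid N}$, and only when $rs\le N$. Moreover,
$$
\sum_{rs\le N}\min(r,s)\big(1_{r\mid N}+1_{s\mid N}\big)\le2\sum_{r\mid N}r\cdot\frac Nr=2N\tau(N). \tag{7}
$$
Hence Theorems 1 and 3 hold for all four types of interval considered in [1].

## 5. Supplement: proof of Theorem 3

The exponent $4/3$ is caused by large moduli $s$. Dirichlet's hyperbola method removes all moduli above $Q=\sqrt N$. In this section $\psi(x)=\{x\}-\frac12$. We use the divisor bound $\tau(n)\ll_\varepsilon n^\varepsilon$, and $\varepsilon$ may change from line to line.

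**A counting formula.** Let $x,y,M$ be positive integers with $\gcd(x,y)=1$, and let $T\le M/y$ be real. Define
$$
\nu(x,y,M,T)=\#\{t\in\mathbb Z:\ T\le t<M/y,\ \ yt\equiv M \pmod x\}.
$$
Choose $a,b$ with $bx-ay=1$. The solutions of the congruence are $t=jx-aM$ with $j\in\mathbb Z$, and the inequalities become $(aM+T)/x\le j<Mb/y$. As in (3),
$$
\nu(x,y,M,T)=\frac{M/y-T}x+\psi\Big(-\frac{M\bar x}y\Big)-\psi\Big(\frac{M\bar y-T}x\Big). \tag{8}
$$
In particular, $n(r,s)=\nu(r,s,N,r)$ for $rs\le N$.

**Switching variables.** By (3), we have $n(r,s)-n(s,r)=1_{r\mid N}-1_{s\mid N}$ for $rs\le N$. So (4) and (7) give
$$
S(N)=2U+O(N\tau(N)),\qquad U=\sum_{\substack{r<s\\ \gcd(r,s)=1}}r\,n(r,s). \tag{9}
$$
Thus $U$ is the sum of $r$ over the triples of positive integers $r,s,t$ with
$$
\gcd(r,s)=1,\qquad r<s,\qquad r\le t,\qquad st<N,\qquad st\equiv N\pmod r .
$$
Write $U=U_1+U_2$, according to whether $s<Q$ or $s\ge Q$. Then
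$$
U_1=\sum_{y<Q}\ \sum_{\substack{x<y\\ \gcd(x,y)=1}}x\,\nu(x,y,N,x). \tag{10}
$$

In $U_2$ we have $r\le t<Q\le s$, so the condition $r<s$ is automatic. Here we sum over $s$ first. Replace the condition $\gcd(r,s)=1$ by the factor $\sum_{d\mid r,\ d\mid s}\mu(d)$. Put $g=\gcd(r/d,t)$, and write
$$
r=dgx,\qquad t=gy,\qquad s=ds'.
$$
The congruence forces $dg\mid N$. With $M=N/(dg)$, the conditions become
$$
\gcd(x,y)=1,\qquad dx\le y,\qquad Q/d\le s'<M/y,\qquad ys'\equiv M\pmod x .
$$
The range for $s'$ is empty unless $y<Q/g$. Hence
$$
U_2=\sum_{dg\mid N}\mu(d)\sum_{y<Q/g}\ \sum_{\substack{x\le y/d\\ \gcd(x,y)=1}}dgx\;\nu\Big(x,y,\frac N{dg},\frac Qd\Big). \tag{11}
$$
The outer sum is over at most $\tau(N)^2$ pairs $d,g$. We now insert (8) into (10) and (11).

**The terms containing $\psi$.** For the first $\psi$-term in (8), fix $k=y$ and sum over $n=x$. For the second, fix $k=x$ and sum over $n=y$. In every case $k<Q$, and $n$ runs over the integers coprime to $k$ in a subinterval of $[1,Q]$. The weight, $x$ or $dgx$, is monotone in $n$ and at most $Q$.

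The $\psi$-term has the form $\psi(\theta\pm M\bar n/k)$, where $M\mid N$ and $\theta$ does not depend on $n$. So Lemma 5 applies with modulus $k$ and $F(v)=\psi(\theta\pm v/k)$. By Möbius inversion, the mean is
$$
c=\frac1k\sum_{\ell\mid k}\mu(k/\ell)\sum_{b\bmod \ell}\psi\Big(\theta\pm\frac{Mb}\ell\Big).
$$
The identity $\sum_{i\bmod m}\psi(\theta+i/m)=\psi(m\theta)$ bounds each inner sum by $\gcd(M,\ell)$ in absolute value. Thus $|c|\le\tau(k)\gcd(N,k)/k$. Altogether, the terms containing $\psi$ contribute
$$
\ll N^\varepsilon\sum_{k<Q}\Big(Q\sqrt k+Q^2\,\frac{\gcd(N,k)}k\Big)\ll N^{5/4+\varepsilon},
$$
since $\sum_{k<Q}\gcd(N,k)/k\ll\tau(N)\log N$.

**The remaining terms.** We use the standard elementary estimates for Euler's function,
$$
\sum_{y<Z}\varphi(y)y^i=\frac6{\pi^2}\,\frac{Z^{i+2}}{i+2}+O\big(Z^{i+1}\log(Z+2)\big)\qquad(Z>0,\ i=-1,0,1).
$$
For $y\ge2$, the integers $1\le x<y$ coprime to $y$ have average $y/2$. So the first term of (8) contributes to $U_1$ the amount
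$$
\sum_{2\le y<Q}\varphi(y)\Big(\frac Ny-\frac y2\Big)=\frac5{\pi^2}N^{3/2}+O(N\log N).
$$
There are $\varphi(y)/d+O(\tau(y))$ positive integers $x\le y/d$ coprime to $y$. So its contribution to $U_2$ is
$$
\sum_{dg\mid N}\mu(d)\sum_{y<Q/g}\Big(\frac{\varphi(y)}d+O(\tau(y))\Big)\Big(\frac Ny-gQ\Big)
=\frac3{\pi^2}N^{3/2}\sum_{dg\mid N}\frac{\mu(d)}{dg}+O(N^{1+\varepsilon}).
$$
The last sum equals $\sum_{m\mid N}m^{-1}\sum_{d\mid m}\mu(d)=1$. Therefore $U=\frac8{\pi^2}N^{3/2}+O(N^{5/4+\varepsilon})$, and (9) proves Theorem 3. ∎
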